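\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.2in,right=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Int}{Int}

\title{A short proof of hardness of almost embedding\\ simplicial complexes in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{almost embedding} of a simplicial complex is a map under which disjoint simplices have disjoint images. We give a short proof of the following result.

{\bf Theorem.} {\it Let $k,d$ be fixed integers with $k+2\le d\le\frac{3k}2+1$.

(a) Some finite $k$-dimensional complex has no almost embedding in $\R^d$, although its deleted product maps equivariantly to $S^{d-1}$.

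(b) It is NP-hard to decide whether a finite $k$-dimensional complex almost embeds in $\R^d$.}

The case $d=\frac{3k}2+1$ is the theorem of Skopenkov and Tancer, who assumed $P\ne NP$ in part (a). The present proof does not need this assumption and uses only textbook topology.
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns a theorem of Skopenkov and Tancer \cite{ST} on almost embeddings and deleted products. Complexes are finite and simplicial, a complex and its polyhedron are denoted by the same letter, and maps are continuous.

Call $f\colon K\to\R^d$ an {\bf almost embedding} if any two disjoint simplices of the complex $K$ have disjoint $f$-images. The {\bf deleted product} $\wt K\subset K\times K$ consists of the cells $\sigma\times\tau$ with $\sigma\cap\tau=\emptyset$. A map $\varphi\colon\wt K\to S^{d-1}$ is {\bf equivariant} if $\varphi(y,x)=-\varphi(x,y)$. For any $f\colon K\to\R^d$ put
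$$\wt f(x,y):=\frac{f(x)-f(y)}{|f(x)-f(y)|}\qquad\text{whenever }f(x)\ne f(y).$$
For an almost embedding this gives an equivariant map $\wt K\to S^{d-1}$.

\begin{theorem}\label{t:main}
Let $k,d$ be fixed integers with $k+2\le d\le\frac{3k}2+1$.
\begin{itemize}
\item[(a)] Some $k$-dimensional complex $K$ has an equivariant map $\wt K\to S^{d-1}$ but no almost embedding in $\R^d$.
\item[(b)] It is NP-hard to decide whether a $k$-dimensional complex almost embeds in $\R^d$.
\end{itemize}
\end{theorem}

All pairs with $k\ge2$ and $d=\frac{3k}2+1$ lie in this range, so Theorem~\ref{t:main} contains \cite[Theorem~1]{ST}. The wider range requires no extra argument.

\paragraph{Motivation and background.}
For $2d\ge3k+3$, Weber \cite{We67} showed that a $k$-complex $K$ with an equivariant map $\wt K\to S^{d-1}$ embeds in $\R^d$. Outside this range there are counterexamples \cite{SS92,FKT,SSS}. Matou\v sek, Tancer and Wagner \cite{MTW} turned them into a proof that PL embeddability is NP-hard. Some non-embeddable complexes almost embed \cite{SS92,SSS}, so these results do not imply Theorem~\ref{t:main}.

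Part (a) for $(k,d)=(2,4)$ is due to Avvakumov, Mabillard, Skopenkov and Wagner \cite{AMSW}. Skopenkov and Tancer proved (b) for $d=\frac{3k}2+1$ and deduced (a) assuming $P\ne NP$. Alkin \cite{Al22} extended their argument to the range above, subject to a general position assertion about preimages of cycles.

\paragraph{Proof technique.}
We keep the reduction scheme of \cite{MTW,ST}. Each clause of a formula gives a Segal--Spie\.z complex \cite{SS92} with three holes, and each pair of opposite literals gives a torus, as in \cite{FKT}. Our complex differs from that of \cite{ST} only in that the tori are attached through cylinders. The simplification is in the proof that the reduction works. In \cite{ST} this has four ingredients, and we replace each of them.

\begin{itemize}
\item Linking in a clause gadget is proved there by homotopy invariance of the van Kampen number, a case analysis and a computation from \cite{SS92}. We only ask for a non-zero linking number, rather than an odd one. This follows by applying the Borsuk--Ulam theorem to one explicit map (\S\ref{s:median}).

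\item The Singular Borromean Rings Lemma is quoted there from \cite{AMSW}, where it is proved by triple intersections of general position chains. We prove an integer version by computing one cup product (\S\ref{s:cup}).

\item The embedding for a satisfiable formula is quoted there from \cite{MTW} and transferred to a different complex by a theorem on quotients of PL manifolds. We write the pieces down in a join of two spheres and add one tube for each torus (\S\ref{s:join}).

\item Part (a) is deduced there from $P\ne NP$ and the polynomial algorithm of \cite{CKV} for equivariant maps. We obtain the equivariant map directly from the construction of \S\ref{s:join}.
\end{itemize}
The sources of the ideas used in these replacements are given in the respective sections.

A {\bf 3-CNF formula} is a conjunction of one or more {\it clauses}, each a disjunction of three {\it literals} $x_m$ or $\neg x_m$. A clause may repeat a literal, but may not contain two opposite ones. Satisfiability of such formulas is NP-hard.

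\begin{theorem}\label{t:red}
Let $k,d$ be as in Theorem~\ref{t:main}. From a 3-CNF formula $\Phi$ one can construct in polynomial time a $k$-dimensional complex $K=K(\Phi)$ with the following properties.
\begin{itemize}
\item[(i)] If $K$ almost embeds in $\R^d$, then $\Phi$ is satisfiable.
\item[(ii)] If $\Phi$ is satisfiable, then $K$ PL embeds in $\R^d$.
\item[(iii)] For every $\Phi$ there is an equivariant map $\wt K\to S^{d-1}$.
\end{itemize}
\end{theorem}

Properties (i) and (ii) give Theorem~\ref{t:main}(b). Properties (i) and (iii) for the formula $(x_1\vee x_1\vee x_1)\wedge(\neg x_1\vee\neg x_1\vee\neg x_1)$ give Theorem~\ref{t:main}(a).

From now on $\ell:=d-k-1$. Thus
$$d=k+\ell+1,\qquad \ell\ge1,\qquad k\ge2\ell.$$
Let $f$ be a map to $\R^d$, and let $a$ and $S$ be an $\ell$-sphere and a $k$-sphere in its domain, with disjoint images. We call $a$ and $S$ {\bf linked} if $\wt f\colon a\times S\to S^{d-1}$ has non-zero degree. This property is unchanged by a homotopy of $f|_a$ in $\R^d-f(S)$, and it fails if $f|_a$ is null-homotopic there.

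Fix a point $o\in S^\ell$. The torus $T:=S^\ell\times S^\ell$ has the {\it meridian} $a:=S^\ell\times o$ and the {\it parallel} $b:=o\times S^\ell$.

\begin{lemma}[Borromean rings; proved in \S\ref{s:cup}]\label{l:bor}
Let $S,S'$ be $k$-spheres and $f\colon T\sqcup S\sqcup S'\to\R^d$ a map under which the three components have pairwise disjoint images. If $S$ is linked with $a$ and not with $b$, then $S'$ is not linked with $b$.
\end{lemma}

\paragraph{On removing the assumption $P\ne NP$.}
Skopenkov and Tancer conjectured property (iii) for their complexes \cite[end of \S1]{ST}. We prove it for the variant with cylinders, which suffices for Theorem~\ref{t:main}(a). We know of no earlier unconditional proof of part (a) for $d=\frac{3k}2+1>4$.

\section{Proof of Theorem~\ref{t:red}}\label{s:proof}

We describe the gadgets, state two more lemmas, and deduce the theorem.

\paragraph{Definition of the complex $F$.}
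Let $\eta:=\{0,1,\dots,\ell+2\}$, let $\rho$ be a further set of $k+1$ vertices, and put $V:=\eta\sqcup\rho$. Give the vertex $0$ weight $k-\ell$ and every other vertex weight $1$. There are $d+3$ vertices, of total weight $2k+3$. Put
$$F:=\{\sigma\subset V:\ \text{the weight of $\sigma$ is at most }k+1\}.$$
This $k$-dimensional complex is the one from \cite{SS92}. We realize complexes on $V$ in $\R^V$, with the basis vectors as vertices.

\paragraph{Definition of the clause gadget $G$.}
For $j=1,2,3$ put $\sigma_j:=\eta-\{j\}$. The $(\ell+1)$-simplices $\sigma_j$ and the $k$-simplex $\rho$ have weight $k+1$, so they are maximal in $F$. Let $G$ be $F$ without the interiors of $\sigma_1,\sigma_2,\sigma_3$. The simplices of $F$ disjoint from $\sigma_j$ form the $k$-sphere
$$S_j:=\partial(\rho\cup\{j\})\subset G.$$
The sphere $\partial\sigma_j$ is null-homotopic in $G$, because $G$ contains the cone $v*\partial\sigma_j$ for any vertex $v\in\rho$.

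\begin{lemma}[proved in \S\ref{s:median}]\label{l:clause}
For every almost embedding $f\colon G\to\R^d$, the spheres $\partial\sigma_j$ and $S_j$ are linked for at least one $j$.
\end{lemma}

\paragraph{Definition of the conflict gadget $X$.}
Let $X$ be the torus $T$ with cylinders $a\times[0,1]$ and $b\times[0,1]$ attached along $a\times0=a$ and $b\times0=b$. The spheres $a\times1$ and $b\times1$ are the {\it ends} of $X$, and $\partial X$ denotes their union. Regard $S^\ell$ as the boundary of an $(\ell+1)$-simplex with a vertex $o$, and triangulate the products in the standard way. Then $\dim X=2\ell\le k$, and a simplex with all vertices in $\partial X$ lies in $\partial X$.

\begin{proof}[Proof of Theorem~\ref{t:red}: the construction]
Take disjoint copies of $G$, one for each clause. An {\it occurrence} is a pair $q=(s,j)$, standing for the $j$-th literal of the clause $s$. Write $\partial\sigma_q$, $S_q$, $\rho_q$ for $\partial\sigma_j$, $S_j$, $\rho$ in the copy belonging to $s$. A {\it conflict} is a pair of occurrences $q,r$ of opposite literals; they belong to different clauses. For every conflict take a copy $X_{qr}=X_{rq}$ of $X$, and identify its two ends simplicially with $\partial\sigma_q$ and $\partial\sigma_r$.

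The result is a $k$-dimensional complex $K$. It consists of at most quadratically many gadgets of fixed size, so it is built in polynomial time. Note that $X_{qr}$, $S_q$ and $S_r$ are pairwise disjoint subcomplexes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:red}(i)]
Fix an almost embedding of $K$. Call an occurrence $q$ {\it linked} if $\partial\sigma_q$ and $S_q$ are linked. By Lemma~\ref{l:clause}, each clause has a linked occurrence.

Suppose that two linked occurrences $q,r$ are in conflict. Name them so that the cylinders of $X_{qr}$ join $a$ to $\partial\sigma_q$ and $b$ to $\partial\sigma_r$. Then $S_q$ is linked with $a$, and $S_r$ is linked with $b$. The sphere $b$ is null-homotopic in the union of $X_{qr}$ and the clause gadget of $r$. This union is disjoint from $S_q$, so $S_q$ is not linked with $b$. This contradicts Lemma~\ref{l:bor}.

Hence some assignment makes the literals of all linked occurrences true. It satisfies $\Phi$.
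\end{proof}

Both remaining properties come from one lemma.

\begin{lemma}[proved in \S\ref{s:join}]\label{l:map}
Select one occurrence in each clause, and write each conflict as an ordered pair $(q,r)$, in either order. Then there is a PL map $f\colon K\to\R^d$ such that every pair of distinct points with the same image lies, up to order, in one of the sets
$$W_{qr}:=(X_{qr}-\partial X_{qr})\times\Int\rho_r,\qquad\text{where $(q,r)$ is a conflict and $r$ is selected.}$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:red}(ii)]
Given a satisfying assignment, select a true literal in each clause, and order each conflict so that $r$ is the false literal. Then there are no sets $W_{qr}$, so the map of Lemma~\ref{l:map} is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:red}(iii)]
Take $f$ from Lemma~\ref{l:map}, for arbitrary choices. The sets $W_{qr}$ and their images under the exchange of factors are pairwise disjoint open subsets of $\wt K$. Outside them $\wt f$ is defined and equivariant. So we may treat each $W_{qr}$ separately, and its image by symmetry. Write $X=X_{qr}$ and $\rho=\rho_r$. We have to extend the restriction of $\wt f$ to
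$$N:=(X\times\partial\rho)\cup(\partial X\times\rho)$$
over $X\times\rho$.

First define a map $h\colon X\to\R^d-f(S_r)$ equal to $f$ on $\partial X$. Project the torus and the cylinder ending at $\partial\sigma_r$ onto $\partial\sigma_r$, and apply $f$. This sends the base of the other cylinder to a point. On that cylinder use a homotopy from this constant map to $f|_{\partial\sigma_q}$. It exists because $\partial\sigma_q$ is null-homotopic in its own clause gadget, and because $\R^d-f(S_r)$ is connected, as $k\le d-2$. Put
$$g\colon X\times S_r\to S^{d-1},\qquad g(x,y):=\frac{h(x)-f(y)}{|h(x)-f(y)|}.$$
Then $g=\wt f$ on $\partial X\times S_r$.

Let $E$ be the disk $S_r-\Int\rho$. Both $g$ and $\wt f$ are defined on $X\times E$. They are homotopic there relative to $\partial X\times E$: the obstructions lie in the groups
$$H^i\big(X\times E,\partial X\times E;\pi_i(S^{d-1})\big)\cong H^i\big(X,\partial X;\pi_i(S^{d-1})\big),$$
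which vanish since $\dim X<d-1$. Restrict this homotopy to $X\times\partial\rho$, and let it be stationary on $\partial X\times\rho$. We get $\wt f|_N\simeq g|_N$. Since $g|_N$ extends over $X\times\rho$, so does $\wt f|_N$, by the homotopy extension property.
\end{proof}

\section{A cup product: proof of Lemma~\ref{l:bor}}\label{s:cup}

The argument proves and applies a special case of the Arnold relation in the cohomology of the space of triples of distinct points in $\R^d$. Arone and Krushkal \cite{AK21} used this relation to reprove non-embeddability of the examples of \cite{FKT} in $\R^4$. The observation on three directions below also appears in their paper.

\begin{proof}[Proof of Lemma~\ref{l:bor}]
Define three maps from $M:=T\times S\times S'$ to $S^{d-1}$, whose values at $(p,x,y)$ are
$$u:=\wt f(p,x),\qquad v:=\wt f(y,p),\qquad w:=\wt f(x,y).$$
These are the directions of three non-zero vectors with zero sum, so they are never all equal. Thus the open sets $\{u\ne w\}$ and $\{v\ne w\}$ cover $M$.

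Let $\omega$ generate $H^{d-1}(S^{d-1};\Z)$. We have $w^*\omega=0$, because $w$ factors through $S\times S'$ and $k<d-1<2k$. On $\{u\ne w\}$ the map $u$ is homotopic to $-w$ along shortest arcs, so $u^*\omega$ vanishes on this set. Likewise $v^*\omega$ vanishes on $\{v\ne w\}$. Hence the product $u^*\omega\smile v^*\omega$ comes from cohomology relative to the union of these two sets, which is $M$. So this product is zero.

Let $\alpha,\beta,\gamma,\gamma'\in H^*(M;\Z)$ be the pull-backs of the fundamental classes of the four factors of $M=a\times b\times S\times S'$. Since $d-1=k+\ell>2\ell$, the K\"unneth formula gives
$$u^*\omega=(m\alpha+n\beta)\gamma,\qquad v^*\omega=(m'\alpha+n'\beta)\gamma'.$$
Up to sign, $m,n,m',n'$ are the degrees of $\wt f$ on $a\times S$, $b\times S$, $a\times S'$, $b\times S'$. By assumption $m\ne0$ and $n=0$. As $\alpha^2=0$, the product equals $\pm mn'\,\alpha\beta\gamma\gamma'$. The class $\alpha\beta\gamma\gamma'$ generates $H^{2d-2}(M;\Z)\cong\Z$, so $n'=0$.
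\end{proof}

\section{The median: proof of Lemma~\ref{l:clause}}\label{s:median}

The use of the Borsuk--Ulam theorem for such statements goes back to Flores; see \cite[Chapter~5]{Ma03}. Karasev and Skopenkov \cite[\S3]{KS20} observed that the deleted join of $F$ is a Bier sphere. The median gives explicit coordinates on this sphere, so we need no results on Bier spheres; compare the realizations in \cite{JTZ}.

\begin{proof}[Proof of Lemma~\ref{l:clause}]
Suppose that $\wt f$ has degree zero on each $\partial\sigma_j\times S_j$. By Hopf's theorem, a degree zero map from a closed connected oriented $(d-1)$-manifold to $S^{d-1}$ is null-homotopic. So $\wt f\colon\wt G\to S^{d-1}$ extends over each $\sigma_j\times S_j$, and by symmetry over each $S_j\times\sigma_j$. These six sets cover $\wt F-\wt G$ and do not overlap outside $\wt G$. We obtain an equivariant map $\varphi\colon\wt F\to S^{d-1}$.

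For $x\in\R^V$ list the coordinates $x_v$, repeating each according to the weight of $v$. Let $\mu(x)$ be the median of these $2k+3$ numbers. The function $\mu$ is continuous and odd. Define $x^+,x^-\in\R^V$ and numbers $s^+,s^-$ by
$$x^\pm_v:=\max\{\pm(x_v-\mu(x)),\,0\},\qquad s^\pm:=\sum_v x^\pm_v.$$
At most $k+1$ entries of the list lie above the median, and at most $k+1$ lie below it. So the supports of $x^+$ and $x^-$ are disjoint, possibly empty, simplices of $F$. Put
$$\psi(x):=\Big(s^+-s^-,\ \ s^+s^-\,\varphi\Big(\frac{x^+}{s^+},\frac{x^-}{s^-}\Big)\Big)\in\R\times\R^d,$$
where the second entry is $0$ if $s^+s^-=0$. The map $\psi$ is continuous because $\varphi$ is bounded. It is odd because $(-x)^\pm=x^\mp$. It vanishes only if $s^+=s^-=0$, that is, only if all coordinates of $x$ are equal.

Restricting $\psi$ to the unit sphere of the hyperplane $\sum_v x_v=0$, we get an odd map $S^{d+1}\to\R^{d+1}$ without zeros. This contradicts the Borsuk--Ulam theorem.
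\end{proof}

\section{A join of two spheres: proof of Lemma~\ref{l:map}}\label{s:join}

As in \cite{MTW}, we first embed the clause gadgets separately, then place each torus near one of its holes and connect it to the other hole along an arc. Embedding a complex in a join of boundaries of simplices is a classical device; compare \cite{Gr69}.

\begin{proof}[Proof of Lemma~\ref{l:map}]
{\it Clause gadgets.} The subsets of $V$ containing neither $\eta$ nor $\rho$ form the PL sphere
$$\Sigma:=\partial\eta*\partial\rho\cong S^{\ell+1}*S^{k-1}\cong S^d.$$
It contains $G-\Int\rho$, since $\eta\notin F$ and $\rho$ is maximal in $F$. Let $c_j$ be the barycenter of $\sigma_j$, and let $D_j$ be the $k$-disk $c_j*\partial\rho$. The star of $\sigma_j$ in $\Sigma$ is $\sigma_j*\partial\rho=\partial\sigma_j*D_j$. So the open star $U_j$ consists of the points
$$(1-t)x+ty,\qquad x\in\partial\sigma_j,\quad y\in\Int D_j,\quad 0<t\le1.\eqno(*)$$
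Such a point determines $t$ and $y$, and also $x$ if $t<1$. The sets $U_j$ miss $G$ because $\sigma_j\notin G$. They are pairwise disjoint because $\sigma_i\cup\sigma_j=\eta\notin\Sigma$ for $i\ne j$.

Embed each clause gadget in its own copy of $\Sigma$ as follows. Use the inclusion on $G-\Int\rho$, and map $\rho$ conically onto $D_j$, where $j$ is the selected occurrence. For an occurrence $q$ write $D_q,U_q$ for the corresponding copies of $D_j,U_j$.

\smallskip
{\it Tori.} For each conflict $(q,r)$ choose a small linear $(\ell+1)$-simplex $\delta\subset\Int D_q$ and a point $z\in\Int D_r$. This is possible since $\ell+1\le k$. Make all these simplices and points pairwise disjoint. Choose points $x_0\in\partial\sigma_q$ and $y_0\in\partial\delta$. Using the coordinates $(*)$, take the following pieces:
\begin{itemize}
\item the torus $\frac12(\partial\sigma_q+\partial\delta)=\{\frac12(x+y):\ x\in\partial\sigma_q,\ y\in\partial\delta\}$;
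\item the cylinder $\{(1-t)x+ty_0:\ x\in\partial\sigma_q,\ 0\le t\le\frac12\}$, which joins $\partial\sigma_q$ to a meridian of this torus;
\item the disk $P:=\frac12(x_0+\delta)$, which meets the torus in the parallel $\partial P$;
\item the disk $Q:=z*\partial\sigma_r$, which lies in the copy of $\Sigma$ belonging to $r$.
\end{itemize}
Apart from $\partial\sigma_q$ and $\partial\sigma_r$, these pieces lie in $U_q\cup U_r$. There they miss the pieces of other conflicts, which have different coordinates $y$. Their only point with $t=1$ is $z$. So apart from $\partial\sigma_q$ and $\partial\sigma_r$ they meet the embedded clause gadgets only at $z$, and only if $r$ is selected.

\smallskip
{\it Tubes.} From each copy of $\Sigma$ remove a small open $d$-simplex missing everything constructed so far. Place the remaining PL balls disjointly in $\R^d$.

For each conflict in turn, form the connected sum of $P$ and $Q$ by the usual piping \cite[Chapter~5]{RS72}. Namely, the polyhedron constructed so far has dimension $k\le d-2$. So a general position polygonal arc from a generic point of $P$ to a generic point of $Q$ has no other points in this polyhedron. Remove small $(\ell+1)$-disks around the two points, and join their boundaries by a thin tube $S^\ell\times[0,1]$ along the arc. This creates no new intersections, and turns $P\sqcup Q$ into a cylinder joining the parallel $\partial P$ to $\partial\sigma_r$.

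The torus and its two cylinders now form a PL copy of $X$ with ends $\partial\sigma_q$ and $\partial\sigma_r$. Let $f$ map $X_{qr}$ homeomorphically onto this copy, agreeing on the ends with the map already defined. This can be arranged because every PL homeomorphism of $\partial X$ extends to $X$. Indeed, after exchanging the factors of $T$ if necessary, it preserves each end. Use the cylinders to isotope the two homeomorphisms of $S^\ell$ to ones fixing $o$, and take the product of these on $T$.

The only double points of $f$ are the points $z$ for which $r$ is selected. Each of them has one preimage in $X_{qr}-\partial X_{qr}$ and one in $\Int\rho_r$.
\end{proof}

\end{document}
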